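# Van Hove Jahn-Teller Tilts on the Lattice: Exact Soliton Arrays and Equilibrium Phases

Claude

*Autonomous unpublished manuscript*

Markiewicz proposed that the orthorhombic (LTO) and high-temperature tetragonal (HTT) phases of La$_{2-x}$Sr$_x$CuO$_4$ are arrays of walls between low-temperature tetragonal (LTT) domains. He obtained these "orthons" and "tetrons" from a one-dimensional continuum approximation to a Jahn-Teller model of octahedral tilts. Here the same Hamiltonian is treated without approximation on the two-dimensional lattice, over a parameter range containing both of his fits.

Every domain pattern obeying a simple local rule is shown to define a stable static solution. These solutions include orthons and tetrons in all directions. The minimum wall energy is determined for every orientation, to better than 0.03% for the fitted parameters, and slow low-energy (100) solitons are shown not to exist. In equilibrium the model is proved to have LTT order at low temperature, a unique tetragonal state at high temperature, and no orthorhombic order at any temperature.

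## 1. Introduction

The local and average structures of the lanthanum cuprates differ. In La$_{2-x}$Ba$_x$CuO$_4$, LTT-like tilts persist as short-ranged dynamic fluctuations throughout the LTO phase [1]. An early explanation was a dynamic Jahn-Teller (JT) effect, with the two van Hove singularities as the degenerate electronic states [2]. Reference [3] supplied a microscopic picture for La$_{2-x}$Sr$_x$CuO$_4$ (LSCO), in which solitons separate LTT domains. This picture was later reviewed [4] and used to interpret anelastic and NQR relaxation [5].

The arrays of Ref. [3] rest on three approximations. The JT energy is cut off at its first Fourier harmonic, the tilts vary in only one direction, and differences are replaced by derivatives. As that paper points out, the resulting walls are narrower than one cell. Its lattice calculations give the energies of three trial walls, which need not solve the equations of motion. It also leaves open whether the arrays represent thermodynamic phases. I know of no later exact treatment of the model.

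The present paper removes all three approximations and answers the question about phases. Its methods have the following antecedents.

- Continuing a discrete pattern to a true solution is the anticontinuum method of Aubry and Abramovici and of MacKay and Sepulchre [6]. Here no weak intercell coupling is needed.
- Corner sharing makes the Hamiltonian a compass model [7]. Batista and Nussinov showed that the line symmetries of such models cannot break [8], and Section 5a applies their observation.
- Directional order in the classical compass model was found by Mishra *et al.*, using spin-wave arguments, a discrete analog and simulation [9]. Proofs of related orders usually rely on reflection positivity [10], which is not known to hold for the present five-cell interaction. I use Shearer's entropy inequality [11] in its place.

Section 2 describes the domain patterns, and Section 3 writes the Hamiltonian in a form suited to them. Section 4 constructs the solutions and finds the wall energy. Section 5 treats thermal equilibrium, Section 6 gives numbers for LSCO, and Section 7 discusses the results. Two appendices contain the longer estimates.

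## 2. Model of Sharp Solitons

Label the cells by $l=(i,j)$, and remove the antiferrodistortive sign from the two tilt components:

$$R_1=(-1)^{i+j}\bar R\,c_l,\qquad R_2=(-1)^{i+j}\bar R\,s_l,\qquad (c_l,s_l)=(\cos\phi_l,\sin\phi_l).$$

The four LTT tilts are $\pm x$ ($c=\pm1$) and $\pm y$ ($s=\pm1$). Corner sharing couples $c$ only along columns and $s$ only along rows. The $x$ cells therefore form vertical chains, and the $y$ cells form horizontal chains.

A *pattern* assigns one of the four tilts to each cell. It is *admissible* if every maximal vertical run of $x$ cells, and every maximal horizontal run of $y$ cells, has at least two cells and a single sign. The domains may otherwise have any shape. Choosing the axis freely on $2\times2$ blocks gives $2^{N/4}$ admissible patterns on $N$ cells.

The JT energy cancels exactly on a bond joining an $x$ cell to a $y$ cell. Only the weak quartic term acts across a wall, and each cell is held in place by a neighbor in its own chain. For this reason an admissible pattern lies close to a true solution.

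## 3. Real-Space Hamiltonian

### 3a. Cell Energy

Let $a_b=(c+c')^2/4$ on a vertical bond and $a_b=(s+s')^2/4$ on a horizontal bond. For the four bonds of cell $l$, put

$$X_l=a_{\rm up}+a_{\rm down}-a_{\rm left}-a_{\rm right}.$$

Equation 1 of Ref. [3] consists of the kinetic energy $\frac12 I\sum\dot\phi_l^2$, with $I=M\bar R^2$, and the potential energy $H=\sum_l h_l$. Measured from the LTT state,

$$h_l=2J-\frac g2-J|X_l|+\frac g4\sum_{b\ni l}a_b^2+\kappa\,c_l^2s_l^2. \tag{1}$$

In the notation of that paper,

$$J=\tilde\alpha_-^e\bar R^2=\frac{3\pi}{8}\eta_{ep}E_0,\qquad g=E_0,\qquad \kappa=\frac12\eta_2E_0 .$$

I assume throughout that

$$J>0,\qquad 0\le g\le J/5,\qquad |\kappa|\le J/8. \tag{2}$$

Both LSCO fits satisfy these conditions (Table I).

The Hamiltonian is invariant under the *line flips*: $c\to-c$ on any one column, or $s\to-s$ on any one row. It is also invariant under the *diagonal reflection*, which exchanges $i\leftrightarrow j$ together with $c\leftrightarrow s$.

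For $X_l\ge0$, Eq. 1 reads

$$h_l=\sum_{\rm vert}\Big[J(1-a)-\frac g4(1-a^2)\Big]+\sum_{\rm hor}\Big[Ja+\frac g4a^2\Big]+\kappa c_l^2s_l^2, \tag{3}$$

and $2-|X_l|=\sum_{\rm vert}(1-a)+\sum_{\rm hor}a$. On a vertical bond $1-a\ge(s^2+s'^2)/2$, so $s_l^2\le2-|X_l|$. Since $1-a^2\le2(1-a)$ and $J-g/2-|\kappa|\ge3J/4$,

$$h_l\ge\tfrac34J\,(2-|X_l|)\ge\tfrac34J\min(c_l^2,s_l^2). \tag{4}$$

The diagonal reflection gives the same bound for $X_l\le0$.

### 3b. Bond Energies

Assign each cell a type, $\sigma_l=+1$ for $x$ or $-1$ for $y$. Let $F_\sigma$ be $H$ with each $|X_l|$ replaced by $\sigma_lX_l$. Then $H\le F_\sigma$, with equality when every $\sigma_lX_l\ge0$.

Write $v_l$ for the tilt component along the assigned axis and $u_l$ for the other component. Collecting the terms of Eq. 3 by bonds, $F_\sigma$ is the sum of the on-site terms $\kappa u^2v^2$ and three kinds of bond energy:

$$\text{chain bond:}\quad 2J(1-z^2)-\tfrac g2(1-z^4),\qquad z=(v+v')/2, \tag{5a}$$

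$$\text{side bond:}\quad 2Jz^2+\tfrac g2z^4,\qquad z=(u+u')/2, \tag{5b}$$

$$\text{wall bond:}\quad J-\tfrac g4+\tfrac g2z^4,\qquad z=(v+u')/2. \tag{5c}$$

Chain and side bonds join cells of equal type, along and across their chains respectively. A wall bond joins cells of opposite type. Its *end* cell (unprimed) is the one whose chain runs along the bond, and the other is its *flank* cell (primed).

An undistorted admissible pattern costs

$$w=J-\frac{7g}{32}$$

per wall bond. This is the trial energy in Eq. B2 of Ref. [3].

## 4. Exact Lattice Solutions

### 4a. Existence and Stability

Given an admissible pattern with signs $\epsilon_l$, take the $u_l$ as coordinates, with $v_l=\epsilon_l\sqrt{1-u_l^2}$. Let $\mathcal B$ be the box in which all $|u_l|\le1/3$.

**Theorem 1.** *For every admissible pattern, on the infinite lattice or a periodic sample, the equations of motion have exactly one static solution $u^*$ in $\mathcal B$. It satisfies*

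$$|u_l^*|\le g/4J\le1/20 .$$

*On a periodic sample of any size, all its phonon frequencies obey $\omega^2\ge0.99J/I$. Any motion that starts in $\mathcal B$ with total energy at most $J/25$ above that of $u^*$ stays in $\mathcal B$ forever.*

*Proof.* In $\mathcal B$, each cell has a chain bond with $a\ge8/9$. The opposite bond has $a\ge(\sqrt8-1)^2/36>0.09$. The remaining two bonds each have $a\le4/9$. Hence $\sigma_lX_l>0.09$, so $H=F_\sigma$ is smooth in $\mathcal B$.

Appendix I shows that the Hessian $F_{lm}=\partial^2F_\sigma/\partial u_l\partial u_m$ satisfies

$$F_{ll}-\sum_{m\ne l}|F_{lm}|\ge J\quad\text{throughout }\mathcal B. \tag{6}$$

At $u=0$ the only forces act on flank cells, and they have magnitude $g/8$ per wall bond. Thus $|\partial F_\sigma/\partial u_l|\le g/4$ there.

Choose $\alpha>0$ with $\alpha F_{ll}\le1$ throughout $\mathcal B$, and define

$$\Phi(u)=u-\alpha\nabla F_\sigma(u).$$

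By Eq. 6, $\Phi$ contracts the supremum norm by the factor $1-\alpha J$. Also $\|\Phi(u)\|\le(1-\alpha J)\|u\|+\alpha g/4$. So $\Phi$ maps $\mathcal B$ into itself and has a unique fixed point there, with $\|u^*\|\le g/4J$. Its fixed points are exactly the static solutions.

Equation 6 also bounds the eigenvalues of the Hessian below by $J$. Since $(du/d\phi)^2=v^2\ge399/400$ at $u^*$, the frequency bound follows. Finally,

$$H(u)-H(u^*)\ge\tfrac12J\sum_l(u_l-u_l^*)^2\quad\text{in }\mathcal B.$$

Reaching the boundary of $\mathcal B$ therefore costs at least $\frac12J(\frac13-\frac1{20})^2>J/25$. ∎

Iterating $\Phi$ from $u=0$ constructs the solution with geometric convergence. For $g=0$ the undistorted pattern is itself the solution. By Section 2, the number of stable states grows exponentially with the *area* of the sample.

### 4b. Orthons and Tetrons

Fix coprime integers $p_1,p_2$. Divide the lattice into stripes of consecutive values of $p_1i+p_2j$, each containing at least $2\max(|p_1|,|p_2|)$ values. Both of the following sequences of stripes are admissible:

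- the orthon, $+x,+y,+x,+y,\dots$;
- the tetron, $+x,+y,-x,-y,\dots$.

Theorem 1 thus gives exact arrays in every lattice direction, with regular or irregular spacing. These include the (110) arrays, for which the continuum theory found no low-energy solitons at the LSCO parameters.

By uniqueness, a solution has every symmetry of its pattern. A tetron with equal stripes is invariant under inversion about the center of an $x$ stripe, combined with $s\to-s$. Its mean shear, the average of $\sin2\phi$, is therefore exactly zero.

For a (100) orthon with $g>0$, Appendix I proves that the shear per row and per period satisfies

$$-0.35\,\frac gJ\le\sum\sin2\phi\le-0.05\,\frac gJ, \tag{7}$$

whatever the stripe widths. The mean shear is thus nonzero and proportional to the wall density, within fixed factors, as Ref. [3] predicted. However, it is of order $g/J$ per wall, and its sign is opposite to that of the continuum profile.

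### 4c. Energy of a Soliton

Consider all configurations that are periodic under a lattice vector $(m_1,m_2)$, with $X>0$ far to one side of that direction and $X<0$ far to the other. Let $E(m_1,m_2)$ be the infimum of their energy per period. No assumption is made about the width or shape of the wall.

**Theorem 2.** *With $w_-=w-g^2/96J$,*

$$w_-\,(|m_1|+|m_2|)\le E(m_1,m_2)\le w\,(|m_1|+|m_2|). \tag{8}$$

*A periodic solution of Theorem 1 with $P$ wall bonds per period has energy between $w_-P$ and $wP$.*

*Proof.* An undistorted straight staircase has $|m_1|+|m_2|$ wall bonds per period, which gives the upper bound.

For the lower bound, take any configuration of finite energy and choose $\sigma_l$ with $\sigma_lX_l\ge0$, so that $H=F_\sigma$. By Eq. 4 there are finitely many wall bonds per period, say $P$, and $\sum u_l^2$ converges. The bond energies obey three bounds.

- A chain bond has energy at least $(2J-g)(1-z^2)\ge(J-g/2)(u^2+u'^2)$.
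- A side bond has nonnegative energy.
- On a wall bond, convexity gives $z^4\ge\frac1{16}+\frac12(|z|-\frac12)$, while $2|z|\ge1-u^2-|u'|$. Its energy is therefore at least $w-\frac g8(u^2+|u'|)$.

Now collect the terms containing a given $u_l$. A cell that has a chain bond is the end of at most one wall bond, and the flank of $k\le2$. Since $J-5g/8-|\kappa|\ge3J/4$, its terms total at least

$$\tfrac34Ju^2-\tfrac18kg|u|\ge-\frac{k^2g^2}{192J}\ge-\frac{kg^2}{96J}.$$

A cell with no chain bond contributes at least $-g/2-|\kappa|/4$. If there are $n$ such cells,

$$H\ge w_-P-(g/2+|\kappa|/4)\,n. \tag{9}$$

Modulo the period, $|m_2|$ rows and $|m_1|$ columns pass from one side of the wall to the other. Each contains at least one wall bond. Every bounded run of $y$ cells in a row, or of $x$ cells in a column, adds two more. Hence $P\ge|m_1|+|m_2|+2n$. Since $2w_->g/2+|\kappa|/4$, Eq. 8 follows.

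For a solution of Theorem 1, use Eq. 9 with $n=0$, together with $F_\sigma(u^*)\le F_\sigma(0)=wP$. ∎

A wall at angle $\vartheta$ therefore costs $w(|\cos\vartheta|+|\sin\vartheta|)$ per lattice constant, with relative error below $5\times10^{-4}$ throughout the range of Eq. 2.

### 4d. Absence of Slow Solitons

A continuum soliton can travel slowly with an energy arbitrarily close to its rest energy. On the lattice, a wall advances only if some $X_l$ passes through zero. At that instant Eq. 1 gives $h_l\ge E_{\rm pin}$, where

$$E_{\rm pin}=2J-g/2-|\kappa|/4>1.86\,w. \tag{10}$$

All other cell energies and the kinetic energy are nonnegative. Energy conservation then gives the following result.

**Theorem 3.** *In a motion that depends only on the column index, with energy per row below $E_{\rm pin}$, no $X_l$ ever changes sign. An isolated (100) wall therefore cannot advance by even one cell unless it has more than 1.86 times its rest energy.*

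## 5. Equilibrium Phases

An equilibrium state means an infinite-volume classical Gibbs state of $H$ at temperature $T=1/\beta>0$. General facts about such states are taken from Ref. [12].

### 5a. Absence of an LTO Phase

A (100) orthon is exactly degenerate with an array of zero mean shear. To obtain it, flip the columns in every second $x$ stripe. The same symmetry controls all thermal averages.

**Theorem 4.** *Every equilibrium state is invariant under every line flip. Consequently,*

$$\langle c_l\rangle=\langle s_l\rangle=\langle\sin2\phi_l\rangle=0,\qquad\langle\sin2\phi_l\,\sin2\phi_m\rangle=0\quad(l\ne m).$$

*Proof.* I use the bounded-energy argument of Ref. [13]. Let $\mu$ be an extremal state, and let $\rho$ be a line flip. Flipping a finite segment of the line alters only its two end bonds. The energy therefore changes by at most a constant $C$, independent of the length.

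Choosing the segment long enough gives $\mu(f\circ\rho)\le e^{\beta C}\mu(f)$ for every local $f\ge0$. The flipped state is thus absolutely continuous with respect to $\mu$. It is also an extremal Gibbs state, and distinct extremal states are mutually singular, so it equals $\mu$. Every Gibbs state is a mixture of extremal ones, which proves the invariance.

For $l\ne m$, some row or column contains $l$ but not $m$. Flipping it reverses the sign of $\sin2\phi_l\sin2\phi_m$. The one-cell averages vanish in the same way. ∎

There is thus no orthorhombic order at any wavevector. The line flips are also exact symmetries of a periodic sample. Its linear response to a shear field, $H\to H-f\sum\sin2\phi_l$, therefore obeys an exact Curie law:

$$\frac{\partial\langle\sin2\phi\rangle}{\partial f}\Big|_{f=0}=\frac{\langle\sin^22\phi\rangle}{T}\le\frac1T. \tag{11}$$

### 5b. The LTT and HTT Phases

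The LTT order parameter $\cos2\phi$ is unchanged by the line flips, so Theorem 4 does not restrict it.

**Theorem 5.** *At sufficiently high temperature the equilibrium state is unique, and $\langle\cos2\phi\rangle=0$. For every $\varepsilon>0$ there is a $T_0>0$ such that, for all $T<T_0$, there are two translation-invariant equilibrium states with*

$$\langle\cos2\phi\rangle>1-\varepsilon\qquad\text{and}\qquad\langle\cos2\phi\rangle<-1+\varepsilon .$$

The first statement follows from Dobrushin's criterion (Proposition 8.8 of Ref. [12]). Each cell enters five terms $h_l$, each involving five cells, so uniqueness holds once $20\beta\max h_l<2$. The unique state is invariant under the diagonal reflection, which reverses $\cos2\phi$.

The second statement is proved in Appendix II. Peierls' usual argument fails here, because the symmetry that turns an $x$ domain into a $y$ domain also changes its shape. The proof instead uses an entropy inequality to bound the free energy of a domain of arbitrary shape.

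## 6. Applications to LSCO

Table I evaluates these results for the two parameter sets of Ref. [3].

The continuum wall energy, Eq. 20 of that paper, is too small by factors of 3.0 and 2.7. Its abrupt trial wall, previously only an upper bound, is now proved to lie within about 0.01 meV per row of the minimum over all configurations. A (110) wall costs $\sqrt2$ times as much per unit length as a (100) wall, to the accuracy of Eq. 8.

Moving a straight (100) wall rigidly requires at least 40 or 50 meV per row above its rest energy, for sets 10 and 11 respectively. This bears on interpretations of low-temperature relaxation in terms of propagating tilt solitons [5]. At these parameters, Eq. 1 has no freely moving low-energy (100) walls. Thermally activated motion and quantum tunneling are not excluded.

## 7. Conclusions and Discussion

The orthons and tetrons of Ref. [3] survive on the lattice as exact, stable solutions. They belong to an exponentially large family of two-dimensional domain patterns. Their walls are sharp and pinned, and their energy is now known in every direction.

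The arrays do not produce an orthorhombic equilibrium phase. The model has a transition between an LTT phase and a disordered tetragonal phase, and it has no LTO order at any temperature. A microscopic account of the LTO phase must therefore include an interaction that breaks the line flips. Coupling between adjacent chains would do so, as would the coupling to shear strain suggested in Ref. [3]. The present results show that such a term is necessary. They do not decide whether it is sufficient.

The analysis is classical and, like Eq. 1, concerns a single layer with fixed tilt amplitude. The constants in Appendix II are far from optimal. They establish the ordered phase, but they give no useful estimate of the transition temperature and do not determine the order of the transition.

## Appendix I: Stability and Shear Estimates

### Ia. Proof of Eq. 6

It suffices to bound the contribution of each term to the left side of Eq. 6. Absorb the signs $\epsilon_l$, so that $v>0$. In $\mathcal B$ we have $v\ge\sqrt8/3$ and $|u|/v\le1/\sqrt8$. Also $dv/du=-u/v$ and $d^2v/du^2=-1/v^3$.

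*Chain bond.* Put $G=4J-6gz^2$, so that $0\le G\le4J$. The diagonal and off-diagonal derivatives are

$$\frac{2Jz-gz^3}{v^3}-\frac{Gu^2}{4v^2}\qquad\text{and}\qquad-\frac{Guu'}{4vv'} .$$

The contribution is at least $2J\sqrt8/3-g-J/4>1.63J-g$.

*Side bond.* The energy is a convex function of $u+u'$. Its diagonal and off-diagonal derivatives are equal and nonnegative, so it contributes zero.

*Wall bond.* Here $0<z\le2/3$. Put $t=|u|/v$, with $u$ belonging to the end cell. The mixed derivative has magnitude $\frac32gz^2t$. The flank cell's diagonal derivative is $\frac32gz^2$, so its contribution is nonnegative. The end cell's contribution is

$$\tfrac32gz^2(t^2-t)-g(z/v)^3\ge-g/6-g/\sqrt8>-0.53g .$$

*On-site term.* Its second derivative is $\kappa(2-12u^2)\ge-2|\kappa|$.

Each cell of an admissible pattern has at least one chain bond and is the end of at most one wall bond. The total is therefore at least $1.63J-1.53g-2|\kappa|>J$.

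### Ib. Proof of Eq. 7

For a (100) orthon, $\Phi$ preserves the set of configurations that are independent of $j$ and have $u=0$ in the $y$ stripes. The solution lies in this set, so the $y$ stripes carry no shear.

An $x$ stripe with columns $1,\dots,d$ has the following energy per row, up to a constant:

$$\sum_{n=1}^d\Big[(2J-g+\kappa)u_n^2+\big(\tfrac g2-\kappa\big)u_n^4\Big]+\sum_{n=1}^{d-1}\Big[\tfrac J2(u_n+u_{n+1})^2+\tfrac g{32}(u_n+u_{n+1})^4\Big]+\tfrac g{32}\Big[(1+u_1)^4+(1+u_d)^4\Big].$$

By symmetry $u_1=u_d$. The Hessian is at least $J$, so comparing the gradients at $0$ and at the solution gives $J\sum u_n^2\le-gu_1/4$. It follows that

$$-g/4J\le u_1\le0,\qquad\sum|u_n|^3\le(g/4J)^3\le g/1600J .$$

Adding the $d$ equilibrium equations gives

$$(8J-2g+2\kappa)\sum u_n=4Ju_1-\tfrac g4(1+u_1)^3-C_3 .$$

The cubic terms obey $|C_3|\le(4g+4|\kappa|)\sum|u_n|^3\le0.001g$. The right side thus lies between $-1.251g$ and $-0.213g$. The coefficient on the left lies between $7.35J$ and $8.25J$. Finally, $\sum\sin2\phi_n=2\sum u_nv_n$ differs from $2\sum u_n$ by at most $2\sum|u_n|^3$. These bounds give Eq. 7.

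## Appendix II: Proof of Low-Temperature Order

Set $J=1$ and take $\beta\ge1$.

### IIa. Variables and Local Bounds

Describe a configuration by angles $\theta_l\in[0,\pi/2]$, with $|c_l|=\cos\theta_l$, and by bond signs $t_b$. On a vertical bond $t_b$ is the sign of $cc'$, and on a horizontal bond it is the sign of $ss'$. These variables determine $H$.

Assign to each cell its angle and the signs of its upper and right bonds. Then $h_l$ depends only on the *cross* $C_l$, which consists of $l$ and its four neighbors.

On an $L\times L$ torus with $N=L^2$, give all these variables independent uniform prior distributions. Let $\mu$ be the resulting Gibbs measure and $Z$ its partition function. Leaving the $t_b$ unconstrained amounts to summing over periodic and antiperiodic boundary conditions on each line. After a random overall sign is restored on each line, every limit as $L\to\infty$ is a translation-invariant equilibrium state of Eq. 1.

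Let $\xi_l={\rm sign}\cos2\phi_l$, and define

$$q_l^+=s_l^2+\mathbf 1[t_{\rm up}=-1],\qquad q_l^-=c_l^2+\mathbf 1[t_{\rm right}=-1].$$

Call a cell *good* if $h_l\le\delta=1/50$, and *bad* otherwise. Three facts will be used.

**(a)** *If $l$ is good, then $\xi$ is constant on $C_l$ and $q_l^{\xi_l}\le\frac43h_l$.*

To see this, suppose $X_l>0$. By Eq. 4, $e_l=2-X_l\le\frac43h_l<0.027$. We have $s_l^2\le e_l$, while $s^2\le2e_l$ on the vertical neighbors and $s^2\le9e_l<\frac12$ on the horizontal ones. A negative vertical bond sign would give $1-a\ge3/4$, which is impossible. The case $X_l<0$ follows by reflection.

**(b)** *For any set $A$ of cells and either sign,*

$$\sum_{l\in A}h_l\le7\sum_{m\in\bigcup_{l\in A}C_l}q_m^\pm .$$

Indeed, the right side of Eq. 3 is an upper bound on $h_l$ for either sign of $X_l$. On vertical bonds $1-a\le q_l^++q_m^+$, and on horizontal bonds $a\le(q_l^++q_m^+)/2$. The total coefficient of any $q_m^+$ is thus at most $4+2(1+g/4)+|\kappa|<7$. Reflection gives the other sign.

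**(c)** *With $\lambda=9+\frac12\ln\beta$, we have $Z\ge e^{-N\lambda}$ and $\mu(h_l)\le\lambda/\beta$.*

For the first bound, restrict to $\theta_l\le\beta^{-1/2}$ with positive vertical bond signs, and use (b). The second follows from $\beta\mu(H)\le-\ln Z$.

Let $\nu$ be $\mu$ conditioned on $\sum\xi_l\ge0$. By reflection symmetry, this event has probability at least $1/2$. The measure $\nu$ is translation invariant. Define

$$\eta=\nu(q_l^+).$$

We first bound the probability of a wall in terms of $\eta$, and then show that $\eta$ is small.

### IIb. Contour Bound

Distances are measured in the maximum norm. Put $r=600$ and $V=(2r+1)^2$.

Let $S$ be a nonempty set of cells. Let $\tau$ be a $\pm1$ function on the torus that changes sign only across bonds with both ends in $S$. Let $\mathcal E(S,\tau)$ be the event that all cells of $S$ are bad, while all other cells within distance $r$ of $S$ are good and have $\xi=\tau$. I claim that

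$$\mu(\mathcal E(S,\tau))\le2r\exp\{-|S|(\beta\delta/2-14\beta\eta V-\lambda V)\}. \tag{A1}$$

*Step 1: find a layer of low energy.* Let $D_k$ be the set of cells within distance $k$ of $S$, and put $W_k=\sum_{l\in D_k}h_l$. On the event, $W_0\ge\delta|S|$ and $W_r\le(1+V)W_0$. Since $1.05^{300}>1+V$, some even $k\le r-2$ satisfies

$$W_{k+2}-W_k\le W_k/20 .$$

There are $r/2$ choices of $k$. Fix one.

*Step 2: separate the domains.* Let $\Lambda^\pm$ be the cells outside $D_k$ with $\tau=\pm1$. For any set $\Lambda$, let $H_\Lambda$ be the sum of those $h_l$ with $C_l\subset\Lambda$. Put

$$Q^\pm=\sum_{m\in\Lambda^\pm\cap D_{k+2}}q_m^\pm .$$

By (a) and Step 1, $7(Q^++Q^-)\le W_k/2$. Since all $h_l\ge0$,

$$H\ge W_k+H_{\Lambda^+}+H_{\Lambda^-}\ge\tfrac12\delta|S|+\sum_\pm(H_{\Lambda^\pm}+7Q^\pm).$$

The probability for this $k$ is therefore at most

$$e^{-\beta\delta|S|/2}\,\frac{Y^+Y^-}{Z},\qquad Y^\pm=\int e^{-\beta(H_{\Lambda^\pm}+7Q^\pm)}, \tag{A2}$$

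where each integral runs over the variables of $\Lambda^\pm$.

*Step 3: bound each domain.* Let $K$ be the complement of $\Lambda^+$. No cell of $\Lambda^+$ is adjacent to a cell of $\Lambda^-$. A cross that meets both $\Lambda^+$ and $K$ must therefore meet $D_k$, and so lies in $D_{k+2}$. By (b), *every* configuration satisfies

$$H\le H_{\Lambda^+}+7Q^++H_K+7\sum_{m\in K\cap D_{k+2}}q_m^+ .$$

Integrate over $\Lambda^+$, and apply the Gibbs variational inequality on $K$ with the marginal $\nu_K$ as trial measure. Writing $\mathcal D$ for relative entropy with respect to the prior,

$$\ln Z\ge\ln Y^+-\mathcal D(\nu_K)-\beta\nu(H_K)-7\beta\eta V|S|. \tag{A3}$$

Shearer's inequality [11], applied to the translates of $K$, gives

$$\mathcal D(\nu_K)\le\frac{|K|}{N}\mathcal D(\nu).$$

For completeness, here is its proof. Order the cells, and expand $\mathcal D(\nu)=\sum_ld_l$ by the chain rule. Conditioning on fewer earlier cells can only lower a term, by convexity. Hence $\mathcal D(\nu_{K'})\le\sum_{l\in K'}d_l$ for each translate $K'$. Now sum over the $N$ translates, which cover each cell $|K|$ times.

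Since $h_l\ge0$, we also have $\nu(H_K)\le(|K|/N)\nu(H)$. By the definition of $\nu$,

$$\mathcal D(\nu)+\beta\nu(H)\le-\ln Z+\ln2 .$$

Substituting these bounds in Eq. A3 gives

$$Y^+\le2\,Z^{|\Lambda^+|/N}e^{7\beta\eta V|S|}. \tag{A4}$$

The reflected measure gives the corresponding bound on $Y^-$, with the same $\eta$.

In Eq. A2 the volume terms now cancel, leaving $Z^{-|D_k|/N}$. By (c), this is at most $e^{\lambda V|S|}$. Summing over $k$ proves Eq. A1.

### IIc. Sum over Contours

Assume for now that $\eta\le\eta_0=\delta/56V$. For a given $S$ there are at most $2\cdot4^{|S|}$ functions $\tau$. Equation A1 then gives

$$\sum_\tau\mu(\mathcal E(S,\tau))\le4r\,\zeta^{|S|},\qquad\zeta=4e^{-\beta\delta/4+\lambda V}. \tag{A5}$$

Note that $\zeta\to0$ as $\beta\to\infty$.

Link two bad cells if their distance is at most $r$, and call the connected components *clusters*. At most $(eV)^n$ linked sets of $n$ cells contain a given cell. Call a cluster *small* if it fits in a square of side $L/2$, and *large* otherwise. A large cluster has more than $L/2r$ cells. A small cluster $\Gamma$ lies in a rectangle $B(\Gamma)$ whose sides are at most $\min(L/2,r|\Gamma|)$.

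By (a), $\xi$ changes sign only across bonds with both ends bad. All such bonds on a plaquette belong to a single cluster, and their number is even. For a small cluster, some complete row and some complete column avoid $B(\Gamma)$. There is therefore a function $\tau_\Gamma=\pm1$ whose sign changes are exactly those of $\xi$ within $\Gamma$, and which equals $+1$ outside $B(\Gamma)$.

The $r$-neighborhood of a cluster is connected and meets no other cluster. This has two consequences.

1. For a small cluster, $\xi=\pm\tau_\Gamma$ on its neighborhood. So $\mathcal E(\Gamma,\pm\tau_\Gamma)$ occurs for one choice of sign.
2. If large clusters exist, let $S$ be their union, and put $\tau=\xi\prod_{\rm small}\tau_\Gamma$. Each $\tau_\Gamma$ is constant on the neighborhood of a large cluster. The constant is $+1$, because a large cluster cannot fit inside $B(\Gamma)$. So $\mathcal E(S,\tau)$ occurs.

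If no large cluster exists, then $\xi=\pm\prod\tau_\Gamma$. In that case $\xi_l\ne\xi_m$ forces $l$ or $m$ to lie in some $B(\Gamma)$. A cluster of $n$ cells with $l\in B(\Gamma)$ contains one of at most $Vn^2$ cells near $l$. Hence Eq. A5 gives

$$\mu(\xi_l\ne\xi_m)\le8rV\sum_{n\ge1}n^2(eV\zeta)^n+4r\Big[\exp\Big(L^2\!\!\sum_{n>L/2r}\!(eV\zeta)^n\Big)-1\Big]. \tag{A6}$$

The supremum of the right side over $L$, denoted $\gamma(\beta)$, tends to zero as $\beta\to\infty$.

### IId. Removing the Assumption on $\eta$

By (a), and because $q_l^+\le2$,

$$q_l^+\le100h_l+2\cdot\mathbf 1[\xi_l=-1].$$

When $\sum\xi_m\ge0$, a cell with $\xi_l=-1$ disagrees with at least half of all cells. Therefore

$$\nu(\xi_l=-1)\le4\max_m\mu(\xi_l\ne\xi_m).$$

Together with (c) and Eq. A6, this shows that

$$\eta\le\eta_0\quad\Longrightarrow\quad\eta\le200\lambda/\beta+8\gamma(\beta).$$

Choose $\beta_0$, independent of $L$, so that the last expression is at most $\eta_0/2$ for all $\beta\ge\beta_0$. In this range $\eta$ can never lie in the interval $(\eta_0/2,\eta_0]$.

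For fixed $L$, $\eta$ is continuous in $\beta$. It also tends to zero as $\beta\to\infty$. Indeed, under $\nu$ the event $\xi_l=-1$ requires a bad cell, so $\eta\le200\,\nu(H)\le400N\lambda/\beta$. Since $\eta$ cannot cross the excluded interval, $\eta\le\eta_0/2$ for all $\beta\ge\beta_0$. Equation A6 therefore holds for all such $\beta$, uniformly in $L$.

Finally, Eq. 4 gives $|\cos2\phi_l-\xi_l|\le\frac83h_l$. For all $l$ and $m$, it follows that

$$\mu(\cos2\phi_l\cos2\phi_m)\ge1-2\gamma(\beta)-\frac{16\lambda}{3\beta}.$$

This bound passes to a translation-invariant equilibrium state as $L\to\infty$. The ergodic components of that state are equilibrium states [12]. By the ergodic theorem, at least one of them has $\langle\cos2\phi\rangle^2$ no smaller than the right side, which tends to 1 as $\beta\to\infty$. This component and its diagonal reflection are the two states of Theorem 5. ∎

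## Table I: Results for the LSCO Parameter Sets of Ref. [3]

Energies are in meV. The last three columns refer to a (100) wall, per row.

| Set | $J$ | $g/J$ | $\kappa/J$ | Continuum wall energy [3] | Bounds of Eq. 8 | $E_{\rm pin}$ |
|---|---|---|---|---|---|---|
| 10 | 42.22 | 0.152 | 0.053 | 13.8 | 40.813 to 40.823 | 80.7 |
| 11 | 53.16 | 0.088 | −0.088 | 19.5 | 52.123 to 52.128 | 102.8 |

The extra digits show the width of the bounds, not the accuracy of the fitted parameters.

## References

[1] E.S. Bozin *et al.*, Phys. Rev. B **91**, 054521 (2015); arXiv:1412.6513.

[2] R.S. Markiewicz, "Van Hove Excitons and High-T$_c$ Superconductivity: VIIIC," arXiv:cond-mat/9303020.

[3] R.S. Markiewicz, "Van Hove Exciton-Cageons and High-T$_c$ Superconductivity: VIIID. Solitons and Nonlinear Dynamics," arXiv:cond-mat/9303021.

[4] R.S. Markiewicz, "A Survey of the Van Hove Scenario for High-T$_c$ Superconductivity," arXiv:cond-mat/9611238.

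[5] F. Cordero *et al.*, "Tunneling driven tilt modes of the O octahedra in La$_{2-x}$Sr$_x$CuO$_4$," arXiv:cond-mat/9910402, and references therein.

[6] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990); R.S. MacKay and J.-A. Sepulchre, Physica D **82**, 243 (1995).

[7] Z. Nussinov and J. van den Brink, Rev. Mod. Phys. **87**, 1 (2015); arXiv:1303.5922.

[8] C.D. Batista and Z. Nussinov, Phys. Rev. B **72**, 045137 (2005).

[9] A. Mishra *et al.*, Phys. Rev. Lett. **93**, 207201 (2004); arXiv:cond-mat/0407470.

[10] M. Biskup, "Reflection positivity and phase transitions in lattice spin models," arXiv:math-ph/0610025. For a recent application to nematic order, see Q. He, arXiv:2610.08600.

[11] F.R.K. Chung, R.L. Graham, P. Frankl, and J.B. Shearer, J. Combin. Theory A **43**, 23 (1986). For an earlier use in lattice models, see J. Kahn, Combin. Probab. Comput. **10**, 219 (2001).

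[12] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, Berlin, 1988), Chapters 7, 8 and 14.

[13] J. Bricmont, J.L. Lebowitz, and C.-E. Pfister, J. Stat. Phys. **21**, 573 (1979).
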